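\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\op}{\mathrm{op}}
\newcommand{\y}{\mathbb{Y}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Mod}{Mod}
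\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tot}{Tot}

\title[Embedding triangulated categories]{Embedding triangulated categories into derived categories of exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exact category, derived category, embedding theorem, non-negative subcategory, t-structure, resolving completion, dg algebra}
\subjclass[2020]{18G80, 18E20, 16E35, 16E45}

\begin{document}

\begin{abstract}
We determine the small triangulated categories that embed into the bounded derived category of an exact category, or equivalently of a ring: they are the algebraic ones whose negative extensions are bounded. A bound in both directions characterizes those that embed into the perfect complexes over a ring. We also show that every small algebraic triangulated category with a bounded t-structure is an admissible subcategory of the bounded derived category of an abelian category. Finally, we answer a question of Lawson, Letz and Sauter: a maximally non-negative exact category that is not abelian can be derived equivalent to an abelian category.
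\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many triangulated categories in representation theory and geometry are defined through dg categories, and it is a recurring problem to describe them by exact or abelian categories. The usual tool is a \emph{non-negative} subcategory $\cat C\subseteq\cat T$, meaning $\Hom_{\cat T}(\cat C,\Sigma^{n}\cat C)=0$ for $n<0$, together with its realization functor \cite{BBD,KV,LS}. In the same spirit, Lawson, Letz and Sauter \cite{LLS} enlarge an exact category inside its derived category until it is maximally non-negative, and ask how the result relates to abelian categories. This approach has limits. A realization functor need not be fully faithful, a bounded t-structure need not exist \cite{AGH,Nee}, and there may be no non-zero non-negative subcategory at all.

We show that only two evident obstructions remain if one asks for an \emph{embedding}, that is, a fully faithful triangle functor. This gives analogues of the Freyd--Mitchell theorem for triangulated categories. We say $\cat T$ has \emph{bounded negative extensions} if there is a function $w$ from its objects to $\mathbb N$ such that
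\[
\Hom_{\cat T}(X,\Sigma^nY)=0\quad\text{for } n<-w(X)-w(Y)\,,
\]
and \emph{bounded extensions} if $w$ can be chosen so that these groups vanish for $|n|>w(X)+w(Y)$. When $\cat T=\thick(G)$, this just says $\Hom_{\cat T}(G,\Sigma^nG)=0$ for $n\ll0$, respectively for $|n|\gg0$. We use two constructions:
\begin{itemize}
\item We cut a Frobenius model of $\cat T$ in half. Over the resulting exact category, complete resolutions become bounded complexes in the resolving completion of \cite{LLS}.
\item We then pass to an exact category of truncated injective resolutions. Its derived category contains $\cat T$ as a semiorthogonal component.
\end{itemize}
Together they yield the following result; see Theorem~\ref{thm:derived}.

\begin{introthm}\label{A}
A small triangulated category $\cat T$ embeds into $\Db(\Mod\Lambda)$ for some ring $\Lambda$ if and only if it is algebraic and has bounded negative extensions. In that case it is also a semiorthogonal component of the bounded derived category of an exact category.
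\end{introthm}

Any non-negative subcategory that generates $\cat T$ can be sent to modules. So every small non-negative subcategory of an algebraic triangulated category is a category of modules, with all higher extensions preserved. In Theorem~\ref{thm:perfect} we prove the two-sided version:

\begin{introthm}\label{B}
A small triangulated category embeds into $\Kb(\proj\Lambda)$ for some ring $\Lambda$ if and only if it is algebraic and has bounded extensions.
\end{introthm}

The embeddings respect dg enhancements in the following sense. Every dg algebra over a field with bounded cohomology, in particular every proper one, is the derived endomorphism algebra of a perfect complex over an ordinary algebra; see Corollary~\ref{cor:dg}. Thus the derived noncommutative schemes of Orlov \cite{Orl20} are precisely the thick subcategories generated by a single perfect complex over an ordinary algebra.

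For categories with a t-structure, a gluing construction gives more. We show in Theorem~\ref{thm:heart}:

\begin{introthm}\label{C}
Let $\cat T$ be a small algebraic triangulated category with a bounded t-structure with heart $\cat H$. There is a small abelian category $\cat A$ containing $\cat H$ as a Serre subcategory, and a t-exact equivalence from $\cat T$ to the subcategory $\Db_{\cat H}(\cat A)$ of complexes with cohomology in $\cat H$. This subcategory is admissible in $\Db(\cat A)$.
\end{introthm}

To fit a non-negative subcategory into an abelian one, it can be necessary to enlarge $\cat T$, even when $\cat T$ is already the derived category of an abelian category. This is the content of Theorem~\ref{thm:question}, which answers the question in \cite[Section~3.3]{LLS}.

\begin{introthm}\label{D}
Let $X$ be a smooth quasi-projective variety of dimension at least two over an algebraically closed field. There is an exact category $\cat E$ that is not abelian, is maximally non-negative in $\Db(\cat E)$, and satisfies $\Db(\cat E)\simeq\Db(\coh X)$.
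\end{introthm}

It is well known that small algebraic triangulated categories embed into derived categories of dg categories \cite{Kel06}. The point of Theorems~\ref{A} and~\ref{B} is that ordinary rings and bounded complexes suffice, much as groups suffice to realize the homology of all connected spaces \cite{KT}. The closest earlier results we know concern special classes. Orlov embeds the perfect modules over a finite dimensional dg algebra into a category with a full semi-exceptional collection \cite{Orl20}, and Raedschelders and Stevenson treat proper connective dg algebras \cite{RS}. Derived categories of hereditary abelian categories are characterized in \cite{CR,Hub}. The idea of using half of a Frobenius category is modelled on Orlov's embedding of graded singularity categories \cite{Orl09}; see also \cite{IY}.

\section{Bounded extensions and exact categories}

Throughout, small means essentially small, and subcategories are full and closed under isomorphisms. For exact categories we follow \cite{Bue,LLS}, and we write $\Ext^n_{\cat E}(X,Y)=\Hom_{\Db(\cat E)}(X,\Sigma^nY)$. Brutal truncations are denoted by $X^{\geqslant n}$ and $X^{<n}$. We write $\cat T=\langle\cat T_1,\cat T_2\rangle$ for a semiorthogonal decomposition with $\Hom(\cat T_2,\cat T_1)=0$. A triangulated subcategory is \emph{admissible} if its inclusion has both adjoints.

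\subsection{Algebraic triangulated categories}\label{sec:algebraic}

A triangulated category is \emph{algebraic} if it is triangle equivalent to the stable category $\underline{\cat F}$ of a Frobenius category $\cat F$. Let $\cat Q\subseteq\cat F$ be the projective-injective objects. A \emph{complete resolution} of $Y\in\cat F$ is a complex $Y^\bullet$ over $\cat Q$ obtained by splicing conflations $Z^n\to Y^n\to Z^{n+1}$ with $Z^0=Y$. Then $Z^n\cong\Sigma^nY$ in $\underline{\cat F}$. The functor $Y^\bullet\mapsto Z^0$ is a triangle equivalence from the homotopy category $\mathrm K_{\mathrm{ac}}(\cat Q)$ of such complexes to $\underline{\cat F}$; see \cite[Proposition~4.4.18]{Kra}.

Triangulated subcategories of the homotopy category of an additive category are algebraic, and so are opposites of algebraic categories. If $\cat T$ is small and algebraic, choose a complete resolution for each isomorphism class and close under shifts and cones. This gives a small pretriangulated dg category $\mathsf C$ with $H^0(\mathsf C)\simeq\cat T$. With the degreewise split exact structure, $Z^0(\mathsf C)$ is a small Frobenius category with stable category $\cat T$.

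We use the following result on realization functors.

\begin{proposition}[{\cite{KV}, \cite[Theorem~1.1, Lemma~2.17, Corollary~2.19]{LS}}]\label{prop:real}
Let $\cat T$ be an algebraic triangulated category and $\cat C$ a non-negative subcategory closed under extensions and summands. The exact triangles induce an exact structure on $\cat C$, and the inclusion extends to a triangle functor $\Db(\cat C)\to\cat T$. This functor is an equivalence if $\thick(\cat C)=\cat T$ and, for every $f\colon X\to\Sigma^nY$ with $X,Y\in\cat C$ and $n\geq1$, there is a deflation $p\colon X'\to X$ with $fp=0$.
\end{proposition}

\subsection{Bounded extensions}

\begin{definition}
Let $\cat T$ be a small triangulated category. A function $w$ from the isomorphism classes of $\cat T$ to $\mathbb N$ is a \emph{lower bound} if $\Hom_{\cat T}(X,\Sigma^nY)=0$ whenever $n<-w(X)-w(Y)$. It is a \emph{two-sided bound} if these groups also vanish for $n>w(X)+w(Y)$.
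\end{definition}

Both conditions are self-dual, and they can be tested on generators.

\begin{lemma}\label{lem:generators}
Let $\cat T=\thick(\cat S)$ be a small triangulated category. If $w\colon\cat S\to\mathbb N$ satisfies the condition for a lower (two-sided) bound for all $X,Y\in\cat S$, then $\cat T$ has a lower (two-sided) bound that is at most $w$ on $\cat S$.
\end{lemma}
\begin{proof}
Let $\cat T_c$ be the closure under extensions and summands of $0$ and the objects $\Sigma^jS$ with $S\in\cat S$ and $|j|+w(S)\leq c$. The union of the $\cat T_c$ is thick, hence equal to $\cat T$. We have $\Hom(\cat T_c,\Sigma^n\cat T_{c'})=0$ for $n<-c-c'$, and in the two-sided case also for $n>c+c'$. Assign to $X$ the least $c$ with $X\in\cat T_c$.
\end{proof}

For a lower bound $w$, let $\cat U_w$ be the smallest subcategory that contains all objects $\Sigma^{w(X)}X$ and is closed under $\Sigma$, extensions and summands. Checking on the objects $\Sigma^jX$ with $j\geq w(X)$ gives
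\begin{equation}\label{eq:lower}
\Hom_{\cat T}(\cat U_w,\Sigma^nY)=0\quad\text{for } n<-w(Y)\,.
\end{equation}
If $w$ is two-sided, the same check gives
\begin{equation}\label{eq:upper}
\Hom_{\cat T}(Y,\Sigma^n\cat U_w)=0\quad\text{for } n>w(Y)\,.
\end{equation}

\begin{example}
If $\cat S=\{S_1,S_2,\dots\}$ is countable, one can choose $w(S_j)$ inductively. So it is then enough that $\Hom(S_i,\Sigma^nS_j)=0$ for $n\ll0$ for each pair $i,j$. This fails in general. Take the graded quiver with vertices $X_n$ for $n\in\mathbb N$ and $Y_g$ for $g\colon\mathbb N\to\mathbb N$, and with one arrow $X_n\to Y_g$ of degree $-g(n)$. The graded Hom-spaces between its perfect dg modules over a field are finite dimensional. However, a lower bound would satisfy $g(n)\leq w(X_n)+w(Y_g)$ for all $n$ and $g$, which is false for $g(n)=w(X_n)+n$.
\end{example}

\subsection{The Gabriel--Quillen embedding}

Let $\cat E$ be a small exact category. The additive functors $\cat E^\op\to\mathrm{Ab}$ that send conflations to left exact sequences form a Grothendieck category $\Lex\cat E$, in which kernels are computed pointwise. The Yoneda functor $\y\colon\cat E\to\Lex\cat E$ is exact and fully faithful. A morphism $M\to N$ is an epimorphism if and only if for each $x\in N(X)$ there is a deflation $p\colon X'\to X$ such that $N(p)(x)$ lifts to $M(X')$; see \cite[Appendix~A]{Kel90} or \cite[Appendix~A]{Bue}. Moreover, $\y$ induces an embedding $\Db(\cat E)\to\Db(\Lex\cat E)$ by \cite[Theorem~12.1]{Kel96}. The next lemma is standard.

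\begin{lemma}\label{lem:exact}
Let $\cat E$ be a small exact category and $M\in\Lex\cat E$. The following are equivalent:
\begin{enumerate}
\item $M$ sends conflations to short exact sequences;
\item $\Ext^1(\y X,M)=0$ for all $X\in\cat E$;
\item $\Ext^n(\y X,M)=0$ for all $X\in\cat E$ and $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implications (3)$\implies$(2)$\implies$(1) are clear. Assume (1), and choose an exact sequence $0\to M\to J\to N\to0$ with $J$ injective. Let $x\in N(X)$. There is a conflation $X''\xrightarrow{i}X'\xrightarrow{p}X$ and a lift $a\in J(X')$ of $N(p)(x)$. The element $J(i)(a)$ lies in $M(X'')$, so it equals $M(i)(b)$ for some $b\in M(X')$. Then $a-b=J(p)(c)$ for some $c\in J(X)$, and $c$ lifts $x$ because $N(p)$ is injective. Hence $J\to N$ is pointwise surjective, which gives (2). As $J$ satisfies (1), so does $N$, and (3) follows by dimension shifting.
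\end{proof}

\section{In the resolving completion}

Over a Frobenius category a complete resolution is acyclic, so it vanishes in the derived category. Over a suitable half of the Frobenius category it stays acyclic in large positive degrees, and it is Hom-acyclic in large negative degrees. What remains in between determines the object it resolves.

\begin{proposition}\label{prop:lex}
Let $\cat T$ be a small algebraic triangulated category with a lower bound $w$. There is a small exact category $\cat E$ and an embedding $\Phi\colon\cat T\to\Db(\Lex\cat E)$ such that $H^n(\Phi Y)=0$ for $|n|>w(Y)$.
\end{proposition}
\begin{proof}
Write $\cat T=\underline{\cat F}$ for a small Frobenius category $\cat F$ with projective-injective objects $\cat Q$. Let $\cat E\subseteq\cat F$ consist of the objects that lie in $\cat U_w$. It is extension-closed and contains $\cat Q$; we equip it with the induced exact structure. Define $\Phi$ as the composition
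\[
\cat T\simeq\mathrm K_{\mathrm{ac}}(\cat Q)\xrightarrow{\ \y\ }\mathrm K(\Lex\cat E)\to\mathrm D(\Lex\cat E)\,,\qquad Y\mapsto\y Y^\bullet\,.
\]
The functor labelled $\y$ is fully faithful. Fix $Y\in\cat T$, and let $Z^n$ be the cycles of its complete resolution $Y^\bullet$.

\step{1} \emph{The complex $\y Y^\bullet$ is exact in degree $n$ for $|n|>w(Y)$.}

For $n\geq w(Y)$ the object $Z^n\cong\Sigma^nY$ lies in $\cat E$, so $Z^n\to Y^n\to Z^{n+1}$ is an $\cat E$-conflation. This gives exactness in degrees $>w(Y)$. For $X\in\cat E$ and $n<-w(Y)$ we have
\begin{equation}\label{eq:pointwise}
H^n\Hom_{\cat F}(X,Y^\bullet)=\Hom_{\cat T}(X,\Sigma^nY)=0
\end{equation}
by \eqref{eq:lower}. So in these degrees $\y Y^\bullet$ is even pointwise exact.

\smallskip
Call a complex $V$ over $\Lex\cat E$ \emph{good} if the canonical map
\[
\Hom_{\mathrm K(\Lex\cat E)}(V,\Sigma^i\y Y^\bullet)\to\Hom_{\mathrm D(\Lex\cat E)}(V,\Sigma^i\y Y^\bullet)
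\]
is bijective for all $i$. The good complexes form a triangulated subcategory of $\mathrm K(\Lex\cat E)$. It is closed under coproducts, since coproducts in $\Lex\cat E$ are exact.

\step{2} \emph{The object $\y X$ is good for every $X\in\cat E$.}

Choose $m\leq-w(Y)-2$ and let $K\in\Lex\cat E$ be the restriction of $\Hom_{\cat F}(-,Z^m)$ to $\cat E$. Consider the complex
\[
W=(\cdots\to0\to K\to\y Y^m\to\y Y^{m+1}\to\cdots)
\]
with $K$ in degree $m-1$. By \eqref{eq:pointwise}, the natural chain map $\y Y^\bullet\to W$ is a pointwise quasi-isomorphism. So it induces bijections on morphisms from shifts of $\y X$, both in the homotopy category and in the derived category.

The functors $\y Y^j$ are exact, as $Y^j$ is injective in $\cat F$. The functor $K$ is exact, as
\[
\Ext^1_{\cat F}(X',Z^m)=\Hom_{\cat T}(X',\Sigma^{m+1}Y)=0
\]
for all $X'\in\cat E$. By Lemma~\ref{lem:exact}, $W$ is a left bounded complex of objects that are acyclic for $\Hom(\y X,-)$. Hence the morphisms $\y X\to\Sigma^iW$ in the homotopy category and in the derived category agree.

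\step{3} \emph{The complex $\y X^\bullet$ is good for every $X\in\cat T$.}

For $n\geq w(X)$ the complex
\[
V_n=\y\bigl(X^{-n}\to\cdots\to X^{n-1}\to Z^n(X^\bullet)\bigr)
\]
is a bounded complex of representable functors, so it is good by Step~2. The $V_n$ form an increasing chain of subcomplexes of $\y X^\bullet$, and in each degree they are eventually equal to $\y X^\bullet$. Therefore the telescope sequence
\[
0\to\bigoplus_nV_n\to\bigoplus_nV_n\to\y X^\bullet\to0
\]
is degreewise split. It yields an exact triangle in $\mathrm K(\Lex\cat E)$, and so $\y X^\bullet$ is good. As $Y$ was arbitrary, $\Phi$ is fully faithful.
\end{proof}

\begin{remark}
By \eqref{eq:pointwise}, the complex $Y^{<m}$ is, up to shift, an $\Ext_{\cat E}$-resolution of $K$ in the sense of \cite[Section~2]{LLS}. So $K$ lies in the resolving completion of $\cat E$ constructed in \cite[Section~5]{LLS}. For $n\geq w(Y)$, the object $\Phi Y$ is represented by the bounded complex $K\to\y Y^m\to\cdots\to\y Y^{n-1}\to\y Z^n$ over this completion.
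\end{remark}

\begin{corollary}\label{cor:ring}
Let $\cat T$ be a small algebraic triangulated category with a lower bound $w$. There are embeddings
\begin{enumerate}
\item $\cat T\to\Db(\cat A)$, with $\cat A$ a small abelian category with enough injectives; and
\item $\cat T\to\Db(\Mod\Lambda)$, with $\Lambda$ a ring,
\end{enumerate}
such that the image of each $Y$ has cohomology only in degrees $n$ with $|n|\leq w(Y)$.
\end{corollary}
\begin{proof}
Choose a bounded complex for each isomorphism class in the image of $\Phi$. Let $\cat A\subseteq\Lex\cat E$ be the closure of their terms under finite direct sums, subobjects, quotients and injective envelopes. This closure is reached in countably many steps, and it is small because Grothendieck categories are well-powered. Every object of $\cat A$ has a resolution in $\cat A$ by injectives of $\Lex\cat E$. Hence $\Db(\cat A)\to\Db(\Lex\cat E)$ is an embedding, which shows (1).

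Let $I$ be the product in $\Lex\cat E$ of a set of representatives of the injectives of $\cat A$, and let $\Lambda=\End(I)$. The functor $\Hom(-,I)$ to left $\Lambda$-modules is exact and restricts to a duality between $\add I$ and $\proj\Lambda$. It turns injective resolutions in $\cat A$ into projective resolutions, and so it induces an embedding $\Db(\cat A)^\op\to\Db(\Mod\Lambda)$. Now (2) follows from (1) applied to $\cat T^\op$.
\end{proof}

\section{In the derived category of an exact category}

Next we realize $\cat T$ as a semiorthogonal component. The exact category we construct also controls the positive extensions, which is needed in Section~\ref{sec:perfect}.

\subsection{Truncated injective resolutions}

Let $\cat A$ be a small abelian category with enough injectives. Let $\cat B$ be the category of bounded complexes $Y$ over $\cat A$, with chain maps as morphisms, such that $Y^i=0$ for $i>0$ and $Y^i$ is injective for $i<0$. The degreewise short exact sequences form an exact structure on $\cat B$, and they split in negative degrees. We write $|Y|$ for $Y$ viewed as an object of $\Db(\cat A)$.

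Placing an object in degree zero is an exact functor $\iota\colon\cat A\to\cat B$. For $I$ injective and $i<0$, let $D^i(I)$ be the complex $I\xrightarrow{1}I$ in degrees $i$ and $i+1$. Let $\cat Q\subseteq\cat B$ consist of the finite direct sums of these complexes.

\begin{lemma}\label{lem:B}
With this notation the following hold.
\begin{enumerate}
\item The objects of $\cat Q$ are projective and injective in $\cat B$. Every $Y\in\cat B$ fits into a conflation $Y\to Q\to Y'$ with $Q\in\cat Q$, and then $|Y'|\cong\Sigma|Y|$.
\item The functor $\iota\colon\Db(\cat A)\to\Db(\cat B)$ is an embedding, and $\Hom(\Kb(\cat Q),\iota\Db(\cat A))=0$. Every $Y\in\cat B$ fits into an exact triangle $P\to Y\to\iota|Y|\to\Sigma P$ with $P\in\Kb(\cat Q)$.
\item Let $Y,Y'\in\cat B$ and $n\geq1$. If $\Hom_{\Db(\cat A)}(|Y|,\Sigma^n|Y'|)=0$, then $\Ext^n_{\cat B}(Y,Y')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
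(1) We have
\[
\Hom_{\cat B}(D^i(I),Y)=\Hom_{\cat A}(I,Y^i)\quad\text{and}\quad\Hom_{\cat B}(Y,D^i(I))=\Hom_{\cat A}(Y^{i+1},I)\,.
\]
Both are exact in $Y$, the first because $i<0$. Choose monomorphisms $Y^{i+1}\to I^{i+1}$ into injectives, almost all zero. They give a degreewise monomorphism $Y\to Q=\bigoplus_{i<0}D^i(I^{i+1})$, which splits in negative degrees. So its cokernel $Y'$ lies in $\cat B$. As $|Q|=0$, we get $|Y'|\cong\Sigma|Y|$.

(2) The functor $\iota$ has the exact right adjoint $Y\mapsto Y^0$, and the unit is invertible. This adjunction passes to the derived categories, so $\iota$ induces an embedding. Since $\cat Q$ consists of projectives, $\Kb(\cat Q)$ embeds into $\Db(\cat B)$. The orthogonality follows from $\Hom_{\cat B}(\cat Q,\iota\cat A)=0$.

Write $I_i$ for an injective $I$ placed in degree $i\leq0$. By brutal truncation, each object of $\cat B$ is an iterated extension of an object of $\iota\cat A$ and objects $I_i$ with $i<0$. The conflations $I_{i+1}\to D^i(I)\to I_i$ now show that $\iota\cat A$ and $\cat Q$ generate $\Db(\cat B)$. Hence $Y$ fits into an exact triangle $P\to Y\to\iota X\to\Sigma P$ with $P\in\Kb(\cat Q)$ and $X\in\Db(\cat A)$. Totalization is a triangle functor $\Db(\cat B)\to\Db(\cat A)$ that kills $\cat Q$, sends $Y$ to $|Y|$ and sends $\iota X$ to $X$. So $X\cong|Y|$.

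(3) By (1) and dimension shifting we may assume $n=1$. Take a conflation $Y'\to Q\to C$ as in (1). We need to lift an arbitrary morphism $f\colon Y\to C$ to $Q$. By assumption $f$ is zero in $\Db(\cat A)$.

Splice $C$ with an injective resolution of $C^0$. This gives a degreewise monic quasi-isomorphism $C\to J$, where $J$ is a left bounded complex of injectives with $J^i=C^i$ for $i<0$. The composition $Y\to J$ is null-homotopic. The components $Y^{i+1}\to J^i$ of a homotopy vanish for $i\geq0$, so $f$ itself is null-homotopic. Therefore $f$ factors through $\bigoplus_{i<0}D^i(C^i)$. This object is projective in $\cat B$, and so $f$ lifts to $Q$.
\end{proof}

\subsection{The embedding theorem}

\begin{proposition}\label{prop:sod}
Let $\cat T$ be a small algebraic triangulated category with a lower bound $w$. There is a small exact category $\cat E$, with a subcategory $\cat Q$ of projective-injective objects, such that $\Db(\cat E)\simeq\langle\cat T,\Kb(\cat Q)\rangle$. If $w$ is two-sided, then every object of $\cat E$ has finite projective dimension.
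\end{proposition}
\begin{proof}
By Corollary~\ref{cor:ring}(1) we may assume that $\cat T\subseteq\Db(\cat A)$ and that the objects of $\cat U_w$ have no cohomology in positive degrees. Let $\cat E\subseteq\cat B$ consist of all $Y$ with $|Y|\in\cat U_w$. This subcategory is extension-closed and contains $\cat Q$. Every object of $\cat U_w$ is isomorphic to some $|Y|$ with $Y\in\cat E$: take the smart truncation at degree zero of a left bounded injective resolution.

As $\cat U_w$ is closed under $\Sigma$, Lemma~\ref{lem:B}(1) provides each object of $\cat E$ with an $\cat E$-acyclic coresolution by objects of $\cat Q$. These objects are injective in both $\cat E$ and $\cat B$, so the Ext-groups of $\cat E$ and $\cat B$ agree. Hence $\Db(\cat E)\to\Db(\cat B)$ is an embedding. Its essential image contains $\Kb(\cat Q)$. By Lemma~\ref{lem:B}(2), the image is generated by $\Kb(\cat Q)$ and $\iota\cat U_w$. Since $\cat U_w$ contains a shift of every object of $\cat T$, the image is $\langle\iota\cat T,\Kb(\cat Q)\rangle$.

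If $w$ is two-sided, then \eqref{eq:upper} and Lemma~\ref{lem:B}(3) give $\Ext^n_{\cat E}(Y,Y')=0$ for all $Y,Y'\in\cat E$ and $n>w(|Y|)$.
\end{proof}

\begin{theorem}\label{thm:derived}
Let $\cat T$ be a small triangulated category. The following are equivalent:
\begin{enumerate}
\item $\cat T$ is algebraic and has bounded negative extensions;
\item $\cat T$ embeds into $\Db(\Mod\Lambda)$ for a ring $\Lambda$;
\item $\cat T$ embeds into $\Db(\cat E)$ for a small exact category $\cat E$;
\item $\cat T$ is equivalent to a semiorthogonal component of $\Db(\cat E)$ for a small exact category $\cat E$.
\end{enumerate}
If $\cat T$ is algebraic and $\cat T=\thick(\cat C)$ for a non-negative subcategory $\cat C$, then these conditions hold, and the embedding in \textup{(2)} can be chosen to send $\cat C$ into $\Mod\Lambda$.
\end{theorem}
\begin{proof}
Condition (1) implies (2) by Corollary~\ref{cor:ring} and (4) by Proposition~\ref{prop:sod}. Clearly (4) implies (3). In both (2) and (3), the category $\cat T$ embeds into $\Db(\cat G)$ for a Grothendieck category $\cat G$. The latter embeds into the homotopy category of injectives, so $\cat T$ is algebraic. A lower bound is given by the least $w(X)$ such that $H^n(X)=0$ for $|n|>w(X)$. This shows (1).

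For the last claim, Lemma~\ref{lem:generators} gives a lower bound that vanishes on $\cat C$. Now apply Corollary~\ref{cor:ring}(2).
\end{proof}

\begin{example}\label{ex:dual}
One cannot ask for an equivalence in (3). Let $k$ be a field and $R=k[\varepsilon]/(\varepsilon^2)$ with $\varepsilon$ in degree $-1$. Then $\Hom_k(R,k)\cong\Sigma^{-1}R$, so $\Hom(X,\Sigma^{-1}X)$ is dual to $\End(X)$ for every $X\in\perf R$. Hence $\perf R$ has no non-zero non-negative subcategory, although it has bounded extensions.
\end{example}

\section{In the perfect complexes}\label{sec:perfect}

To obtain perfect complexes, we resolve the objects of an exact category by objects without higher extensions between them. We use the theorem of Eklof and Trlifaj \cite{ET} in the following form \cite[Corollary~2.15]{SS}. Let $\cat S$ be a set of generators of a Grothendieck category, and put
\[
\cat C=\{M\mid\Ext^1(\cat S,M)=0\}\quad\text{and}\quad\cat D=\{M\mid\Ext^1(M,\cat C)=0\}\,.
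\]
Then every object $M$ fits into an exact sequence $0\to M\to C\to D\to0$ with $C\in\cat C$ and $D\in\cat D$.

\begin{proposition}\label{prop:finite}
Let $\cat E$ be a small exact category. If every object of $\cat E$ has finite injective dimension, or if every object has finite projective dimension, then $\Db(\cat E)$ embeds into $\Kb(\proj\Lambda)$ for some ring $\Lambda$.
\end{proposition}
\begin{proof}
As $\Kb(\proj\Lambda)^\op\simeq\Kb(\proj\Lambda^\op)$, it is enough to treat the first case. Take for $\cat S$ the representable functors in $\Lex\cat E$. By Lemma~\ref{lem:exact}, the class $\cat C$ is closed under cosyzygies. Dimension shifting gives $\Ext^n(\cat D,\cat C)=0$ for all $n\geq1$. Also, $\cat D$ is extension-closed and contains $\cat S$.

Let $X\in\cat E$ have injective dimension at most $n$. Starting from $D^0=\y X$, choose exact sequences
\[
0\to D^j\to P^j\to D^{j+1}\to0\qquad(0\leq j<n)
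\]
with $P^j\in\cat C$ and $D^{j+1}\in\cat D$. Then $P^j\in\cat C\cap\cat D$. For every $Y\in\cat E$ we have
\[
\Ext^1(\y Y,D^n)\cong\Ext^{n+1}(\y Y,\y X)\cong\Ext^{n+1}_{\cat E}(Y,X)=0\,.
\]
So $D^n\in\cat C\cap\cat D$ as well, and $\y X$ has a finite coresolution by objects of $\cat C\cap\cat D$.

Choose such a coresolution for each isomorphism class in $\cat E$, and let $\cat P$ consist of the finite direct sums of their terms. As $\Ext^{i}(\cat P,\cat P)=0$ for $i\geq1$, the functor $\Kb(\cat P)\to\Db(\Lex\cat E)$ is an embedding. Its essential image contains $\y\cat E$, and hence $\Db(\cat E)$. Finally, let $P$ be the direct sum of all the chosen terms and $\Lambda=\End(P)$. Then $\Hom(P,-)$ is a fully faithful additive functor $\cat P\to\proj\Lambda$, and so $\Kb(\cat P)$ embeds into $\Kb(\proj\Lambda)$.
\end{proof}

\begin{theorem}\label{thm:perfect}
Let $\cat T$ be a small triangulated category. The following are equivalent:
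\begin{enumerate}
\item $\cat T$ is algebraic and has bounded extensions;
\item $\cat T$ embeds into $\Kb(\proj\Lambda)$ for a ring $\Lambda$;
\item $\cat T$ embeds into $\Db(\cat A)$ for a small abelian category $\cat A$ of global dimension at most two.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{prop:sod} and~\ref{prop:finite} show (1)$\implies$(2).

Assume (2). Let $\cat M$ be the small abelian category of $\Lambda$-modules of cardinality at most $\max(|\Lambda|,\aleph_0)$. The category $\cat A$ of finitely presented functors $\cat M^\op\to\mathrm{Ab}$ is abelian of global dimension at most two, and the representable functors are projective in it \cite{Aus}. So we have embeddings $\Kb(\proj\Lambda)\to\Kb(\cat M)\to\Db(\cat A)$.

Assume (3). Then $\cat T$ is algebraic by Theorem~\ref{thm:derived}. If $c(X)$ is the least natural number such that $H^n(X)=0$ for $|n|>c(X)$, then $c+1$ is a two-sided bound.
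\end{proof}

The number two in (3) is optimal. An indecomposable object in the bounded derived category of a hereditary abelian category has no negative self-extensions, in contrast to Example~\ref{ex:dual}.

\subsection{For dg algebras}

We recall a standard fact. Let $M$ be a dg $S$-$R$-bimodule and $m\in M$ a cocycle of degree zero. If $s\mapsto sm$ and $r\mapsto mr$ are quasi-isomorphisms $S\to M$ and $R\to M$, then the dg algebras $S$ and $R$ are quasi-isomorphic. Indeed, the homotopy pullback of the two maps is a dg algebra, and its projections to $S$ and $R$ are quasi-isomorphisms.

\begin{corollary}\label{cor:dg}
Let $R$ be a dg algebra over a field $k$. There is a $k$-algebra $\Lambda$ and a quasi-isomorphism of dg algebras $R\simeq\REnd_\Lambda(X)$, where $X$ is
\begin{enumerate}
\item a bounded complex, if and only if $H^n(R)=0$ for $n\ll0$;
\item a module, if and only if $H^n(R)=0$ for $n<0$;
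\item a perfect complex, if and only if $H^n(R)=0$ for $|n|\gg0$.
\end{enumerate}
In particular, a dg algebra with bounded cohomology is quasi-isomorphic to one that is concentrated in finitely many degrees.
\end{corollary}
\begin{proof}
The conditions are clearly necessary. For the converse, let $\cat F$ be the Frobenius category of finitely generated semi-free dg $R$-modules, with the graded split exact structure. Its stable category $\cat T$ is generated by $R$. By Lemma~\ref{lem:generators} it has a lower bound $w$, with $w(R)=0$ in case (2), and with $w$ two-sided in case (3). All our constructions are $k$-linear, so it remains to follow the derived endomorphism algebra of $R$ through them.

Let $W$ be a complete resolution of $R$ in $\cat F$ with cycles $Z^n$. Let $S$ be its dg endomorphism algebra as a complex over $\cat F$. The direct sum total complex $M=\Tot W$ is a dg $S$-$R$-bimodule. Each inclusion $\Sigma^{-n}Z^n\to M$ is a quasi-isomorphism, because its cokernel is
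\[
\Tot(W^{<n})\oplus\Tot(Z^{n+1}\to W^{n+1}\to W^{n+2}\to\cdots)\,.
\]
The first summand is a union of finite extensions of contractible modules. The second is a union of total complexes of bounded exact complexes. So both are acyclic.

Let $m\in M$ be the image of $1\in R=Z^0$. The map $r\mapsto mr$ is a quasi-isomorphism by the case $n=0$. The map $s\mapsto sm$ induces the composition of the isomorphisms
\[
H^n(S)\cong\Hom_{\cat T}(R,Z^n)\cong H^0(Z^n)\cong H^n(M)\,.
\]
Hence $S\simeq R$. Now let $j\colon\y W\to J$ be a K-injective resolution over $\Lex\cat E$, where $\cat E$ is as in Proposition~\ref{prop:lex}. By Step~3 of that proof, the Hom-complex $\Hom(\y W,J)$ and its cocycle $j$ satisfy the hypothesis recalled above. So $S\simeq\End(J)=\REnd(\Phi R)$.

Every other functor used in Corollary~\ref{cor:ring} and Propositions~\ref{prop:sod} and~\ref{prop:finite} is induced by an exact functor between exact categories, and is fully faithful on bounded derived categories. It therefore lifts to a quasi-fully faithful functor between the standard dg enhancements. So it preserves derived endomorphism algebras, up to passing to the opposite algebra if it is contravariant. As the hypotheses are the same for $R$ and $R^\op$, this proves (1)--(3).

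For the last claim, take the dg endomorphism algebra of a bounded complex of projectives representing $X$.
\end{proof}

\begin{remark}
If $R$ is proper, one cannot in general choose $\Lambda$ finite dimensional in (3). Otherwise $R$ would have a finite dimensional model, and there are proper dg algebras without one \cite{Efi,Orl20}.
\end{remark}

\section{Bounded t-structures}

For the heart of a bounded t-structure, the realization functor fails to be an equivalence only if some extensions are not killed by any epimorphism. We adjoin the missing epimorphisms. This uses the gluing of dg categories, as in \cite{Orl20}, and the gluing of t-structures from \cite{BBD}. We write t-structures as pairs $(\cat U,\cat V)$ with heart $\cat U\cap\cat V$.

\begin{lemma}\label{lem:glue}
Let $\mathsf C$ be a small pretriangulated dg category, and let $(\cat U,\cat V)$ be a bounded t-structure on $\cat T=H^0(\mathsf C)$ with heart $\cat H$. There is a small pretriangulated dg category $\mathsf C'$ containing $\mathsf C$ as a full dg subcategory, and a bounded t-structure on $\cat T'=H^0(\mathsf C')$ with heart $\cat H'$, such that
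\begin{enumerate}
\item $\cat T\subseteq\cat T'$ is admissible, the inclusion is t-exact, and $\cat H\subseteq\cat H'$ is a Serre subcategory;
\item for every $f\colon Y\to\Sigma^nY'$ with $Y,Y'\in\cat H$ and $n\geq1$, there is an epimorphism $p\colon P\to Y$ in $\cat H'$ with $fp=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every object $X$ of $\mathsf C$ that lies in $\cat U$, adjoin an object $P_X$. Define the new Hom-complexes by
\[
\Hom(P_X,C)=\Hom_{\mathsf C}(X,C)\,,\qquad\Hom(C,P_X)=0\,,\qquad\End(P_X)=\mathbb Z
\]
for $C\in\mathsf C$, and $\Hom(P_X,P_{X'})=0$ for $X\neq X'$. Let $\mathsf C'$ be the pretriangulated hull of this dg category.

The objects $P_X$ generate a triangulated subcategory $\cat P\simeq\bigoplus_X\Db(\fp\mathbb Z)$, and $\cat T'=\langle\cat P,\cat T\rangle$. So the inclusion $i_*\colon\cat T\to\cat T'$ has a right adjoint $i^!$ with $i^!P_X=0$, and the quotient functor can be viewed as a functor $j^*\colon\cat T'\to\cat P$.

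The identity of $X$ defines a morphism $P_X\to X$ that induces bijections on morphisms to objects of $\cat T$. The objects of $\cat T'$ that admit such a reflection into $\cat T$ form a triangulated subcategory. It contains $\cat T$ and all $P_X$, so it is $\cat T'$. Hence $i_*$ has a left adjoint $i^*$, and $i^*P_X=X$. Thus $\cat T$ is admissible, and we have a recollement.

Equip $\cat P$ with its standard t-structure. By \cite[Th\'eor\`eme~1.4.10]{BBD},
\[
\cat U'=\{Z\mid i^*Z\in\cat U,\ j^*Z\in\cat P^{\leq0}\}\quad\text{and}\quad\cat V'=\{Z\mid i^!Z\in\cat V,\ j^*Z\in\cat P^{\geq0}\}
\]
form a t-structure on $\cat T'$. It is bounded, and $i_*$ and $j^*$ are t-exact. So $\cat H$ is the kernel of the exact functor induced by $j^*$ on $\cat H'$, which shows (1). Note that $P_X\in\cat H'$ for all $X$.

Given $f$ as in (2), choose an exact triangle $X\to Y\xrightarrow{f}\Sigma^nY'\to\Sigma X$. The object $X$ is an extension of $Y$ and $\Sigma^{n-1}Y'$, so it lies in $\cat U$. Let $p$ be the composition $P_X\to X\to Y$. Then $fp=0$. The cone $C$ of $p$ satisfies $i^*C\cong\Sigma^nY'$ and $j^*C\cong\Sigma P_X$. Hence $C\in\Sigma\cat U'$, which means that $p$ is an epimorphism in $\cat H'$.
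\end{proof}

\begin{theorem}\label{thm:heart}
Let $\cat T$ be a small algebraic triangulated category with a bounded t-structure with heart $\cat H$. There is a small abelian category $\cat A$ containing $\cat H$ as a Serre subcategory, and a t-exact embedding $\cat T\to\Db(\cat A)$ whose essential image is admissible and equal to $\Db_{\cat H}(\cat A)$.
\end{theorem}
\begin{proof}
Write $\cat T=H^0(\mathsf C_0)$ as in Section~\ref{sec:algebraic}. Iterating Lemma~\ref{lem:glue} gives a chain $\mathsf C_0\subseteq\mathsf C_1\subseteq\cdots$ with hearts $\cat H=\cat H_0\subseteq\cat H_1\subseteq\cdots$. The union of the $\mathsf C_m$ is a small pretriangulated dg category; let $\cat T_\infty$ be its homotopy category. The t-structures combine to a bounded t-structure on $\cat T_\infty$ with heart $\cat A=\bigcup_m\cat H_m$.

Each object of $\cat T_\infty$ lies in one of the full subcategories $H^0(\mathsf C_m)$. Therefore $\cat T$ is admissible in $\cat T_\infty$, and $\cat H$ is a Serre subcategory of $\cat A$. By boundedness, $\cat T$ consists of the objects with cohomology in $\cat H$.

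Any morphism $Y\to\Sigma^nY'$ with $Y,Y'\in\cat H_m$ and $n\geq1$ is killed by an epimorphism in $\cat H_{m+1}$. By Proposition~\ref{prop:real}, the realization functor $\Db(\cat A)\to\cat T_\infty$ is an equivalence. It is t-exact, as it is the identity on $\cat A$.
\end{proof}

Theorems~\ref{thm:derived} and~\ref{thm:heart} leave one case open.

\begin{question}
Which small triangulated categories are admissible subcategories of the bounded derived category of an abelian category? By Theorem~\ref{thm:heart} it is equivalent to ask for the admissible subcategories of small algebraic categories with a bounded t-structure.
\end{question}

\section{Maximally non-negative subcategories}

A subcategory is \emph{maximally non-negative} if it is maximal among the non-negative subcategories. Suppose such a subcategory $\cat C$ generates a small algebraic category $\cat T$. Theorem~\ref{thm:derived} then gives an embedding $\cat T\subseteq\Db(\Mod\Lambda)$ with $\cat C=\cat T\cap\Mod\Lambda$. But $\cat C$ itself need not be abelian.

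In \cite[Section~3.3]{LLS} it is asked whether $\Db(\cat E)$ has a bounded t-structure when $\cat E$ is maximally non-negative in $\Db(\cat E)$ and not abelian. For the example given there, $\cat E=\proj k[t]/(t^2)$, there is none by \cite{Nee}. We show that there can be one. The construction imitates perverse coherent sheaves \cite{AB}, with a perversity that jumps too fast to define a t-structure; compare the weak Cousin condition of \cite{AJS}.

Let $X$ be a smooth connected quasi-projective variety of dimension $d\geq2$ over an algebraically closed field, and let $\cat T=\Db(\coh X)$. Write $k_y$ for the skyscraper sheaf at a closed point $y$, and fix a closed point $x$. Define
\begin{align*}
\cat U&=\{Z\in\cat T\mid H^i(Z)=0\text{ for }i>d,\ \operatorname{supp}H^i(Z)\subseteq\{x\}\text{ for }i>0\}\,,\\
\cat V&=\{Z\in\cat T\mid H^i(Z)=0\text{ for }i<0,\ \Hom(k_x,\Sigma^iZ)=0\text{ for }i<d\}\,,
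\end{align*}
and $\cat E=\cat U\cap\cat V$. Both $\cat U$ and $\cat V$ are closed under extensions and summands, and $\Sigma\cat U\subseteq\cat U$ and $\Sigma^{-1}\cat V\subseteq\cat V$. As $X$ is smooth, $\cat E$ contains the vector bundles. It also contains $\Sigma^{-d}k_x$ and all $k_y$ with $y\neq x$.

\begin{lemma}\label{lem:perp}
Let $Z\in\cat T$. Then
\begin{enumerate}
\item $Z\in\cat V$ if and only if $\Hom(\Sigma^i\cat E,Z)=0$ for all $i>0$;
\item $Z\in\cat U$ if and only if $\Hom(Z,\Sigma^{-i}\cat E)=0$ for all $i>0$.
\end{enumerate}
In particular, $\cat E$ is maximally non-negative in $\cat T$.
\end{lemma}
\begin{proof}
An object of $\Sigma\cat U$ is an iterated extension of objects $\Sigma^jM$, with $M$ a sheaf and $j\geq1$, and objects $\Sigma^{-j}k_x$ with $j<d$. Hence $\Hom(\Sigma\cat U,\cat V)=0$. This gives the forward directions.

Assume the vanishing in (1). If $H^m(Z)$ is the lowest non-zero cohomology, then there is a non-zero morphism $\Sigma^{-m}F\to Z$ for some vector bundle $F$. So $m\geq0$. Testing with $\Sigma^{-d}k_x$ gives the second condition in the definition of $\cat V$.

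Assume the vanishing in (2). If $m$ is maximal with $H^m(Z)_y\neq0$, then $\Hom(Z,\Sigma^{-m}k_y)\neq0$ by Nakayama's lemma. So $m\leq0$ when $y\neq x$, and $m\leq d$ when $y=x$. Hence $Z\in\cat U$.
\end{proof}

We equip $\cat E$ with the exact structure from Proposition~\ref{prop:real}.

\begin{theorem}\label{thm:question}
The realization functor $\Db(\cat E)\to\Db(\coh X)$ is an equivalence. The exact category $\cat E$ is maximally non-negative in $\Db(\cat E)$, and its underlying additive category is not abelian.
\end{theorem}
\begin{proof}
Every object of $\cat T$ is represented by a bounded complex of vector bundles. Such a complex lies in $\cat V$ if it is concentrated in non-negative degrees, and in $\cat U$ if it is concentrated in non-positive degrees.

\step{1} \emph{Every $Z\in\cat E$ fits into a conflation $Z\to M\to C$ with $M$ a sheaf.}

Represent $Z$ by a bounded complex of vector bundles $W$, and let $M$ be the cokernel of $W^{-1}\to W^0$. As $Z$ has no cohomology in negative degrees, there is an exact triangle $Z\to M\to C\to\Sigma Z$ with $C=\Sigma(W^{\geqslant1})\in\cat V$. So $M\in\cat V$, and $M\in\cat U$ as it is a sheaf. It follows that $C\in\cat U$.

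\step{2} \emph{Let $Z\in\cat E$, let $M$ be a sheaf and $n\geq1$. Every $g\colon Z\to\Sigma^nM$ is killed by a deflation.}

Represent $Z$ by a bounded complex of vector bundles $W$ such that $g$ is a chain map. Consider the exact triangle $K\to W^{\geqslant0}\to Z\to\Sigma K$ with $K=\Sigma^{-1}(W^{<0})$. We have $K\in\cat U$, and so $W^{\geqslant0}\in\cat U$. We have $W^{\geqslant0}\in\cat V$, and so $K\in\cat V$. Thus $W^{\geqslant0}\to Z$ is a deflation in $\cat E$. It kills $g$, because $\Sigma^nM$ is concentrated in degree $-n$.

\step{3} \emph{The realization functor is an equivalence.}

The vector bundles generate $\cat T$. By Proposition~\ref{prop:real}, it remains to kill every $f\colon Z\to\Sigma^nZ'$, with $Z,Z'\in\cat E$ and $n\geq1$, by a deflation. We use induction on $n$. For $n=1$, take the conflation classified by $f$. For $n\geq2$, take a conflation $Z'\to M\to C$ as in Step~1. By Step~2 there is a deflation $p\colon Z_1\to Z$ such that $fp$ becomes zero in $\Sigma^nM$. So $fp$ factors through a morphism $Z_1\to\Sigma^{n-1}C$, and by induction this is killed by a further deflation.

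Since the equivalence is the identity on $\cat E$, Lemma~\ref{lem:perp} shows that $\cat E$ is maximally non-negative in $\Db(\cat E)$.

\step{4} \emph{The category $\cat E$ is not abelian.}

The cone of a monomorphism in $\cat E$ lies in $\cat U$, and it lies in $\cat V$ by Lemma~\ref{lem:perp}(1). So monomorphisms are inflations. Dually, epimorphisms are deflations. If $\cat E$ were abelian, every morphism would therefore be a deflation followed by an inflation. Apply this to $\cat O_X(-D)\to\cat O_X$, where $D$ is an effective Cartier divisor through $x$. The octahedral axiom gives an exact triangle
\[
\Sigma K\to\cat O_D\to C\to\Sigma^2K\quad\text{with }K,C\in\cat E\,.
\]
Over $X\setminus\{x\}$ the objects of $\cat E$ restrict to sheaves, so $K$ vanishes there. Thus the cohomology of $K$ has finite length and agrees with its local cohomology at $x$. As $C\in\cat V$, we have $H^{d-1}_x(C)=0$. Hence $H^{d-1}_x(\cat O_D)$ is a quotient of $H^d_x(K)$, and so it has finite length.

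However, $\cat O_{D,x}$ is a noetherian local ring of dimension $d-1\geq1$. Its top local cohomology is not finitely generated \cite[Corollary~7.3.3]{BS}. This is a contradiction.
\end{proof}

\begin{example}
For $X=\mathbb P^2$ the category $\cat E$ is Hom-finite and derived equivalent to the modules over the Beilinson algebra, a finite dimensional algebra of global dimension two. Still, $\cat E$ is not contained in the heart of any t-structure on $\Db(\cat E)$: hearts are non-negative, so by maximality $\cat E$ would equal that heart and be abelian.
\end{example}

\end{document}
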